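\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lp}{\mathcal{L}_{p}}
\newcommand{\Lq}{\mathcal{L}_{q}}

\begin{document}

\title{Elementary proofs of the isoperimetric inequalities for Bergman analytic content}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gardiner, Ghergu and Sj\"odin bounded the Bergman $p$-analytic content of a domain in $\R^N$ from below in terms of the St Venant functional, and showed that, when $p\neq 2$, only balls and annular regions attain the bound. This paper gives a short proof of their theorem by vector calculus. It needs neither moving planes nor any theory of the $q$-Laplacian, and treats $p=1$ together with the other exponents. Their upper bound is also proved directly, and is extended from $p\leq 2$ to all finite $p$, as they conjectured.
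\end{abstract}

\section{Introduction}

\footnotetext{\noindent 2020 \textit{Mathematics Subject Classification} 31B05.\par
\noindent\textit{Keywords: analytic content, harmonic vector field, isoperimetric inequality, torsional rigidity}}

How well can $\overline z$ be approximated in the $L^p$-norm by holomorphic functions on a bounded planar domain? The least possible error, first studied by Guadarrama and Khavinson \cite{GuKh}, is called the \textit{Bergman $p$-analytic content} of the domain. For $p=2$, Fleeman and Khavinson \cite{FK} and Fleeman and Lundberg \cite{FL} connected it with torsional rigidity. Gardiner, Ghergu and Sj\"odin \cite{GGS2} then obtained sharp inequalities for other exponents and in all dimensions. The aim here is to simplify their proofs.

Throughout, $\Omega$ is a bounded domain in $\R^N$ ($N\geq 2$) with smooth boundary, $m$ is Lebesgue measure, $1\leq p<\infty$ and $1/p+1/q=1$. We write $\Lp=(L^p(\Omega))^N$, and $\|f\|_{\Lp}$ for the $L^p$-norm of the Euclidean length $|f|$. The space $A_p(\Omega)$ of \textit{harmonic vector fields} consists of those $f\in\Lp\cap C^1(\Omega)$ for which $\dv f$ and $\curl f=(\partial_if_j-\partial_jf_i)_{i,j}$ both vanish. The two quantities to be compared are
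\[
\lambda_{A_p}(\Omega)=\inf_{f\in A_p(\Omega)}\|x-f\|_{\Lp},\qquad
Q_q(\Omega)=\sup_{u\in W_0^{1,q}(\Omega)\setminus\{0\}}\frac{N}{\|\nabla u\|_{\Lq}}\int_\Omega u\,dm,
\]
where $W_0^{1,\infty}(\Omega)$ means the Lipschitz functions on $\overline\Omega$ that vanish on $\partial\Omega$. The first is the Bergman $p$-analytic content, and the $q$th power of the second is the \textit{St Venant $q$-functional} ($q<\infty$).

For $p=2$ they coincide. The torsional rigidity $\rho(\Omega)$ in the next statement is defined in Section \ref{S4}.

\begin{theorem}[{\cite[Theorem 1]{GGS2}}]\label{T1}
We have $\lambda_{A_2}(\Omega)=Q_2(\Omega)$. The common value is $\sqrt{\rho(\Omega)}$ precisely when $\R^N\setminus\Omega$ is connected.
\end{theorem}

Our main concern is the following result.

\begin{theorem}[{\cite[Theorem 2]{GGS2}}]\label{T2}
For every $p\in[1,\infty)$,
\[
Q_q(\Omega)\leq\lambda_{A_p}(\Omega).
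\]
The two sides are equal precisely when $p=2$, or $\Omega$ is a ball or an annular region (the region between two concentric spheres).
\end{theorem}

The difficulty lies in showing that equality forces symmetry when $p\neq2$. The proof in \cite{GGS2} uses duality to relate the best approximant to the torsion function of the $q$-Laplacian, with a limit theorem of Kawohl \cite{Kaw} for $p=1$. It then invokes Lieberman's boundary regularity theorem \cite{Lie}, extends the approximant across $\partial\Omega$ to show that it has a single-valued potential, and uses Hopf's lemma and Schauder estimates to reach an overdetermined boundary value problem. Symmetry finally comes from a theorem of Sirakov \cite{Sir}, which rests on the method of moving planes.

None of these steps is needed below. We keep from \cite{GGS2} the use of H\"older's inequality, the radial examples, and the observation that, when $p\neq2$, the extremal field has constant length along the surfaces orthogonal to it. We then write down a vector field, tangent to these surfaces, whose divergence is nonnegative and measures their failure to be umbilical. One integration by parts shows that this divergence is zero.

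The geometric ingredients are classical. The surfaces are isoparametric, and such surfaces were classified by Levi-Civita and Segre; see \cite{Bru} for an analytic treatment and \cite{MM} for an application to another symmetry problem. Our identities (\ref{mink}) are pointwise forms of Minkowski's integral formulae (cf.\ \cite{Hs}), and we combine them in the way that is familiar from characterizations of the sphere. We do not use the classification, and the identities are verified in a few lines.

Now let $B(r)=\{|x|<r\}$, and define $r_\Omega$ by $m(B(r_\Omega))=m(\Omega)$.

\begin{theorem}\label{T3}
For every $p\in[1,\infty)$,
\[
\lambda_{A_p}(\Omega)\leq Q_q(B(r_\Omega))=\left(\frac{N}{N+p}\,m(B(1))\right)^{1/p}r_\Omega^{1+N/p},
\]
with equality precisely when $\Omega$ is a ball.
\end{theorem}

For $p\leq2$ this is Theorem 3 of \cite{GGS2}, where it is deduced from Talenti's rearrangement theorem \cite{Tal} and its equality case. For $p>2$ the inequality is conjectured there. Our proof is independent of that of Theorem \ref{T2}. It applies Cabr\'e's argument for the isoperimetric inequality \cite{Cab} to a suitably chosen solution of Poisson's equation. It also recovers the existence of a harmonic function $h$ with $|x-\nabla h|\leq r_\Omega$ on $\Omega$, which was established in \cite{GGS1} by optimal transport and partial balayage.

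\section{Extremal functions}\label{S2}

Let
\[
\mathcal F_p=\{F\in\Lp\cap C^1(\Omega):\ \dv F=N,\ \curl F=0\},
\]
so that $\lambda_{A_p}(\Omega)=\inf\{\|F\|_{\Lp}:F\in\mathcal F_p\}$. If $F\in\mathcal F_p$, then $\Delta F_j=\partial_j\dv F=0$ in the sense of distributions. Thus $F$ has harmonic components. In particular it is real analytic, and so $F\neq0$ almost everywhere.

If $Y\in\Lp\cap C^1(\Omega)$ has bounded divergence, then
\begin{equation}\label{parts}
\int_\Omega u\dv Y\,dm=-\int_\Omega Y\cdot\nabla u\,dm\qquad(u\in W_0^{1,q}(\Omega)).
\end{equation}
For $q<\infty$ this follows from the density of $C_c^\infty(\Omega)$. For $q=\infty$ we apply it to the compactly supported Lipschitz function $(|u|-\varepsilon)^+\sgn u$ and let $\varepsilon\to0$.

\begin{lemma}\label{pair}
(i) $Q_q(\Omega)\leq\lambda_{A_p}(\Omega)$.\newline
(ii) If $F\in\mathcal F_p$ and $u\in W_0^{1,q}(\Omega)$ satisfy
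\begin{equation}\label{link}
\nabla u=-|F|^{p-2}F\quad\text{almost everywhere in }\Omega,
\end{equation}
then $Q_q(\Omega)=\lambda_{A_p}(\Omega)=\|F\|_{\Lp}$.\newline
(iii) If $Q_q(\Omega)=\lambda_{A_p}(\Omega)$, then such a pair $F,u$ exists, with $u\geq0$.
\end{lemma}

\begin{proof}
By (\ref{parts}) and H\"older's inequality,
\begin{equation}\label{holder}
N\int_\Omega u\,dm=-\int_\Omega F\cdot\nabla u\,dm\leq\|F\|_{\Lp}\|\nabla u\|_{\Lq}
\qquad(F\in\mathcal F_p,\ u\in W_0^{1,q}(\Omega)),
\end{equation}
with equality if (\ref{link}) holds. This gives (i) and (ii).

For (iii) we note that both extrema are attained. A minimizing sequence in $\mathcal F_p$ is locally uniformly bounded, by the mean value property. A subsequence therefore converges locally uniformly, along with its derivatives, and the limit $F$ is a minimizer by Fatou's lemma. If $q<\infty$, the functional $u\mapsto\int u\,dm$ attains its maximum on the weakly compact set $\{u\in W_0^{1,q}(\Omega):\|\nabla u\|_{\Lq}\leq1\}$, and we may replace the maximizer $u$ by $|u|$. If $q=\infty$, the maximum is attained by $u=\dist(\cdot,\partial\Omega)$.

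This pair gives equality in (\ref{holder}), so $\nabla u$ is a negative constant multiple of $|F|^{p-2}F$. (When $p=1$ this is because $|\nabla u|\leq1$ and $-F\cdot\nabla u=|F|>0$ almost everywhere.) Rescaling $u$, we obtain (\ref{link}).
\end{proof}

\begin{lemma}\label{examples}
If $p=2$, or if $\Omega$ is a ball or an annular region, then $Q_q(\Omega)=\lambda_{A_p}(\Omega)$. Moreover,
\begin{equation}\label{ball}
Q_q(B(R))^p=\int_{B(R)}|x|^p\,dm=\frac{N}{N+p}\,m(B(1))R^{N+p}.
\end{equation}
\end{lemma}

\begin{proof}
In each case we apply Lemma \ref{pair}(ii). If $p=2$, let $w\in W_0^{1,2}(\Omega)$ solve $-\Delta w=N$, and take $u=w$ and $F=-\nabla w$. In the other cases we may assume that $\Omega$ is $B(R)$ or $\{r<|x|<R\}$, and we put
\[
\phi(t)=t-c^Nt^{1-N},\qquad F(x)=\phi(|x|)\frac{x}{|x|},\qquad
u(x)=\int_{|x|}^R|\phi|^{p-1}\sgn\phi\,dt.
\]
For the ball we take $c=0$, so that $F(x)=x$, and (\ref{ball}) follows. For the annular region we need $u=0$ on $\{|x|=r\}$. The value of $u$ there depends continuously on $c$, is positive for $c=r$ and is negative for $c=R$, so a suitable $c$ exists.
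\end{proof}

\section{Proofs of Theorems \ref{T2} and \ref{T3}}\label{S3}

Theorem \ref{T2} follows from Lemmas \ref{pair} and \ref{examples} and the next result.

\begin{proposition}\label{rigid}
Let $p\neq2$. If $F\in\mathcal F_p$ and $0\leq u\in W_0^{1,q}(\Omega)$ satisfy (\ref{link}), then $\Omega$ is a ball or an annular region.
\end{proposition}

\begin{proof}
We work on the open set $U=\{F\neq0\}$, which has full measure in $\Omega$. By (\ref{link}) we may take $u$ to be smooth on $U$. It has no critical points there, so $u>0$ on $U$. Let $s=|F|$ and $\nu=F/s$, and write $g'=\nu\cdot\nabla g$. The class
\[
\mathcal C=\{g\in C^\infty(U):\nabla g=g'\nu\}
\]
contains every smooth function of finitely many of its members.

\medskip\noindent\textit{Step 1: some members of $\mathcal C$.}
We use the rule
\[
\curl(gY)=\nabla g\wedge Y+g\curl Y,\qquad\text{where } a\wedge b=(a_ib_j-a_jb_i)_{i,j}.
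\]
Taking the curl of (\ref{link}) gives $(p-2)s^{p-3}\nabla s\wedge F=0$. Since $p\neq2$, it follows that $s\in\mathcal C$, and hence that $\curl\nu=\nabla(1/s)\wedge F=0$. For any $g\in\mathcal C$ we now have $0=\curl(g'\nu)=\nabla g'\wedge\nu$. Thus
\begin{equation}\label{prime}
g\in\mathcal C\ \Longrightarrow\ g'\in\mathcal C.
\end{equation}
The Jacobian matrix $S=D\nu$ is symmetric, and $S\nu=0$ because $|\nu|=1$. Let
\[
H=\tr S=\dv\nu,\qquad M=\tr(S^2).
\]
Since $N=\dv(s\nu)=s'+sH$, we see from (\ref{prime}) that $H\in\mathcal C$. Also, $\sum_i\partial_iS_{ij}=\partial_jH$, and so every smooth field $Y$ satisfies
\begin{equation}\label{divS}
\dv(SY)=Y\cdot\nabla H+\tr(S\,DY).
\end{equation}
The choice $Y=\nu$ gives $H'=-M$. Hence
\begin{equation}\label{gradH}
\nabla H=-M\nu\qquad\text{and}\qquad M\in\mathcal C.
\end{equation}

\medskip\noindent\textit{Step 2: an integration by parts.}
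Let $X$ be a smooth field on $U$ such that $X\cdot\nu=0$ and $\dv X\geq0$, and suppose that $X$ and $\dv X$ are bounded on every set where $M$ is bounded. We claim that $\dv X=0$.

Let $\eta=\chi(M+1/s)$, where $0\leq\chi\in C_c^\infty(\R)$. Then $\eta\in\mathcal C$, so $\dv(\eta X)=\eta\dv X$. Since $\eta$ vanishes wherever $s$ is small or $M$ is large, $\eta X$ extends by zero to a smooth bounded field on $\Omega$ with bounded divergence. By (\ref{parts}) and (\ref{link}),
\[
\int_Uu\,\eta\dv X\,dm=-\int_U\eta\,X\cdot\nabla u\,dm=0.
\]
The claim follows, because $u>0$ and $\chi$ is arbitrary.

\medskip\noindent\textit{Step 3: the choice of $X$.}
Let $P=I-\nu\nu^{T}$ and $\kappa=H/(N-1)$. The fields $Px=x-(x\cdot\nu)\nu$ and $Sx$ are orthogonal to $\nu$. From $(x\cdot\nu)'=1$, and from (\ref{divS}) and (\ref{gradH}), we obtain
\begin{equation}\label{mink}
\dv(Px)=N-1-H\,x\cdot\nu,\qquad\dv(Sx)=H-M\,x\cdot\nu.
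\end{equation}
Since $H,M\in\mathcal C$, the field $X=M\,Px-H\,Sx$ therefore satisfies
\[
\dv X=(N-1)M-H^2=(N-1)\tr\big((S-\kappa P)^2\big)\geq0.
\]
By Step 2, $S=\kappa P$ on $U$. Further, $\kappa\not\equiv0$, for otherwise $\dv(Px)=N-1>0$, contrary to Step 2.

\medskip\noindent\textit{Step 4: conclusion.}
Now $M=(N-1)\kappa^2$, so (\ref{gradH}) reads $\nabla\kappa=-\kappa^2\nu$. On a ball in $U$ where $\kappa\neq0$ we thus have $\nabla(1/\kappa)=\nu$ and
\[
D(\nu/\kappa)=P+\nu\nu^T=I,
\]
whence $\nu/\kappa=x-a$ there for some $a\in\R^N$. By analyticity, $(x-a)\wedge F=0$ throughout $\Omega$. The extension of $u$ by zero lies in $W^{1,1}(\R^N)$ and, by (\ref{link}), satisfies $(x-a)\wedge\nabla u=0$ almost everywhere. In other words, all its angular derivatives about $a$ vanish, so it is invariant under rotations about $a$. The same is then true of its support $\overline\Omega$, and of the interior $\Omega$ of that set. Being bounded and connected, $\Omega$ is a ball or an annular region.
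\end{proof}

The proof of Theorem \ref{T2} is now complete. It used the smoothness of $\partial\Omega$ only to ensure that $\Omega$ is the interior of $\overline\Omega$, so the theorem holds for every bounded domain with this property.

\bigskip

We turn to Theorem \ref{T3}, for which we quote two textbook facts. The first is Schauder's fixed point theorem: a continuous map of a nonempty compact convex subset of a Banach space into itself has a fixed point \cite[Theorem 11.1]{GT}. The second is a consequence of the area formula: $m(\Phi(E))\leq\int_E|\det D\Phi|\,dm$ for every $C^1$ map $\Phi:\R^N\to\R^N$ and Borel set $E$ \cite[Section 3.3]{EG}. We fix a smooth radial function $\psi\geq0$ with support in $B(1)$ and integral $1$, and write $\psi_\varepsilon(x)=\varepsilon^{-N}\psi(x/\varepsilon)$.

The construction below combines McShane's extension formula \cite{McS} with the device of seeking a fixed point modulo constants, as in weak KAM theory \cite{Fa}.

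\begin{lemma}\label{fixed}
There exist $\beta\in\R$ and a $1$-Lipschitz function $v$ on $\R^N$ such that $\Delta v\leq N\beta$ on $\R^N$ and $\Delta v=N\beta$ on $\Omega$, in the sense of distributions, and
\begin{equation}\label{ext}
v(x)=\min_{y\in\overline\Omega}\{v(y)+|x-y|\}\qquad(x\in\R^N).
\end{equation}
\end{lemma}

\begin{proof}
Fix $x_0\in\Omega$. The $1$-Lipschitz functions on $\overline\Omega$ that vanish at $x_0$ form a compact convex set $\mathcal K\subset C(\overline\Omega)$. We extend each of them to $\R^N$ by (\ref{ext}). The extensions are $1$-Lipschitz, and uniform distances are preserved. Hence $v\mapsto v*\psi_\varepsilon-(v*\psi_\varepsilon)(x_0)$, followed by restriction to $\overline\Omega$, maps $\mathcal K$ continuously into itself. Let $v_\varepsilon$ be a fixed point, so that $v_\varepsilon*\psi_\varepsilon=v_\varepsilon+b_\varepsilon$ on $\overline\Omega$ for some constant $b_\varepsilon$. If $x\in\R^N$, and $y$ attains the minimum in (\ref{ext}) for $v_\varepsilon$, then
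\[
(v_\varepsilon*\psi_\varepsilon)(x)\leq(v_\varepsilon*\psi_\varepsilon)(y)+|x-y|=v_\varepsilon(x)+b_\varepsilon.
\]
Thus, whenever $0\leq\varphi\in C_c^\infty(\R^N)$,
\[
\int v_\varepsilon\,\frac{\varphi*\psi_\varepsilon-\varphi}{\varepsilon^2}\,dm\leq\frac{b_\varepsilon}{\varepsilon^2}\int\varphi\,dm,
\]
with equality if $\varphi$ is supported in $\Omega$. Let $\varepsilon\to0$ along a sequence for which $v_\varepsilon$ converges uniformly to some $v\in\mathcal K$. By Taylor's formula the left side tends to $C\int v\Delta\varphi\,dm$, where $C=(2N)^{-1}\int|x|^2\psi\,dm$. The case of equality shows that $b_\varepsilon/\varepsilon^2$ has a finite limit. Writing this limit as $CN\beta$, we obtain the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $v$ and $\beta$ be as in Lemma \ref{fixed}, let $0<\tau<1$ and $\varepsilon>0$, and put $V=v*\psi_\varepsilon$ and $\delta=2\varepsilon/(1-\tau)$. Then $|V-v|\leq\varepsilon$ and $\Delta V\leq N\beta$. If $\xi\in B(\tau)$, then $V(x)-\xi\cdot x\to\infty$ as $|x|\to\infty$, by (\ref{ext}). Let $x$ minimize this function, and let $y$ attain the minimum in (\ref{ext}). Then
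\[
0\geq V(x)-V(y)-\xi\cdot(x-y)\geq(1-\tau)|x-y|-2\varepsilon,
\]
so $|x-y|\leq\delta$. Hence $B(\tau)$ is contained in the image under $\nabla V$ of
\[
E=\{x:\dist(x,\Omega)\leq\delta,\ |\nabla V(x)|<\tau,\ D^2V(x)\geq0\}.
\]
In particular $\beta\geq0$, and $0\leq\det D^2V\leq\beta^N$ on $E$ by the inequality of arithmetic and geometric means. Points of $E$ at distance more than $\delta$ from $\partial\Omega$ lie in $\Omega$, and near them $\nabla V=\nabla v$ by the mean value property. The measure of the rest of $E$ tends to $0$ with $\varepsilon$, since $m(\partial\Omega)=0$. The area formula thus yields
\[
m(B(\tau))\leq\int_{\{x\in\Omega:\ |\nabla v|<\tau,\ D^2v\geq0\}}\det D^2v\,dm\leq\beta^Nm(\Omega).
\]
It follows, on letting $\tau\to1$, that $\beta\geq1/r_\Omega$.

Let $c=1/\beta$ and $F=c\nabla v$ on $\Omega$. Then $F\in\mathcal F_p$ and $|F|\leq c\leq r_\Omega$. Rescaling the last display, we obtain
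\begin{equation}\label{distr}
m(B(t))\leq\int_{\{|F|<t,\ DF\geq0\}}\det DF\,dm\leq m(\{|F|<t\})\qquad(0<t<c).
\end{equation}
Therefore
\begin{align*}
\lambda_{A_p}(\Omega)^p\leq\int_\Omega|F|^p\,dm&=\int_0^cpt^{p-1}\big(m(\Omega)-m(\{|F|<t\})\big)\,dt\\
&\leq\int_0^{r_\Omega}pt^{p-1}\big(m(\Omega)-m(B(t))\big)\,dt=\int_{B(r_\Omega)}|x|^p\,dm,
\end{align*}
which is the required inequality, by (\ref{ball}).

Balls give equality, by Lemma \ref{examples}. Conversely, if equality holds, then it holds throughout (\ref{distr}) for some $t\in(0,c)$. On a set of positive measure the symmetric matrix $DF$ is then positive semidefinite with trace $N$ and determinant $1$, and so equals $I$. By analyticity, $F(x)=x-a$ on $\Omega$ for some $a\in\R^N$. Since $|F|\leq r_\Omega$, the domain $\Omega$ lies in the ball $a+B(r_\Omega)$, which has the same measure. The two sets thus have the same closure, and so coincide.
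\end{proof}

\section{The case $p=2$}\label{S4}

Let $G_1,\dots,G_j$ be the bounded components, if any, of $\R^N\setminus\Omega$. Let $n$ be the outward unit normal of $\Omega$, and $\sigma$ be surface measure. The \textit{torsional rigidity} is $\rho(\Omega)=\int_\Omega|\nabla v|^2dm$, where now $v$ denotes the solution of $-\Delta v=N$ in $\Omega$ that vanishes on the outer boundary component, is constant on each $\partial G_i$, and satisfies
\[
\int_{\partial G_i}\frac{\partial v}{\partial n}\,d\sigma=Nm(G_i)\qquad(i=1,\dots,j).
\]
(In \cite{GGS2} these fluxes are taken to be $2m(G_i)$. Only their positivity matters below.)

\begin{proof}[Proof of Theorem \ref{T1}]
Let $w$ solve $-\Delta w=N$ in $\Omega$ with zero boundary values. The proof of Lemma \ref{examples} shows that $\lambda_{A_2}(\Omega)=Q_2(\Omega)=\|\nabla w\|_{\mathcal L_2}$. The function $h=v-w$ is harmonic, so $\int_\Omega\nabla h\cdot\nabla w\,dm=0$ by (\ref{parts}), and
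\[
\rho(\Omega)=Q_2(\Omega)^2+\int_\Omega|\nabla h|^2\,dm.
\]
If $\R^N\setminus\Omega$ is connected, then $h=0$. Otherwise $h$ has positive flux through $\partial G_1$, because $w\geq0$ in $\Omega$ and hence $\partial w/\partial n\leq0$ on $\partial\Omega$. In that case $h$ is not constant, and $\rho(\Omega)>Q_2(\Omega)^2$.
\end{proof}

\end{document}
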